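# Monotone Rounding Beyond Cardinality Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dependent rounding turns a fractional solution into a random feasible set with prescribed marginals. A rounding rule is *threshold monotone* if a coalition whose targets rise, while all other targets fall, becomes weakly more likely to reach any given number of selected members. Correa et al. (2024) introduced this axiom for randomized apportionment, where the only constraint is the number of seats, and asked which other constraints admit such guarantees.

We answer this question for matchings and matroids. Exact marginals are impossible, so we ask for the largest $c$ such that a threshold monotone rule can select every element with probability $c$ times its target. For bipartite matchings, the answer is exactly $1/4$. For hypergraphs with edges of size $k$, it is exactly $(k-1)^{k-1}/k^k$, the constant in Shearer's form of the Lovász Local Lemma. For matroids of rank $r$, it is $\Theta(1/\sqrt r)$ in the worst case, which is attained by spanning forests. The rules achieving these bounds can be sampled exactly in expected polynomial time.

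## 1 Introduction

Lotteries let us honor fractional entitlements to things that cannot be divided. A party that deserves 8.4 seats can receive a ninth seat with probability 0.4. Grimmett [12] observed that such a lottery escapes, in expectation, the conflict between quota and monotonicity that Balinski and Young [3] had established for deterministic apportionment. The same operation, called *dependent rounding*, is a basic tool of algorithm design. There, the random set typically has to be a matching [11] or an independent set of a matroid [4].

Marginals do not tell a participant everything. A coalition may need a majority, and a bidder may need several items together, so both care about how the rounding decisions are correlated. Correa et al. [6] showed that standard rounding rules can punish a coalition for becoming stronger. They proposed axioms that forbid this, proved that Sampford's sampling scheme [17] satisfies one of them, and conjectured that it satisfies the stronger axiom of *threshold monotonicity*. Aziz, Mackenzie, and Suzuki [2] have since proved the conjecture.

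These results concern a single cardinality constraint. Correa et al. close by asking where else such guarantees can be had, and they suggest truthful mechanisms as an application. In this paper, we ask

> *Can matchings and matroids be rounded monotonically? If monotonicity has a price, how high is it?*

### 1.1 A Motivating Example

The town of Matchford fills the opening night of its festival by lottery. Each proposed event needs one hall and one stage crew, so the program is a matching between halls and crews. A jury gives every event a target probability, and the lottery must meet these targets. The town choir always proposes events A and B. Its rivals change from year to year, as shown in Table 1.

| Event | Organizer | Hall | Crew | Year 1 | Year 2 | Year 3 |
|---|---|---|---|---|---|---|
| A | choir | 1 | 1 | 1/2 | 1/2 | 1/2 |
| B | choir | 2 | 2 | 1/2 | 1/2 | 1/2 |
| C | rival | 2 | 1 | 1/2 | 0 | 0 |
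| D | rival | 1 | 3 | 0 | 1/2 | 0 |
| E | rival | 2 | 3 | 0 | 1/2 | 0 |

*Table 1: Target probabilities in three fictional years.*

In year 1, event C conflicts with both A and B. The choir must therefore get both events whenever C is not selected, which happens with probability 1/2. In year 2, exactly one event from each of the pairs AD, DE, and EB takes place, so the choir always gets exactly one event.

In year 3 all rivals withdraw, which ought to be good news for the choir. Let $q$ be its probability of getting both events. Its probability of getting at least one is then $1-q$. If $q<1/2$, its chance of two events is lower than in year 1. If $q>0$, its chance of at least one event is lower than in year 2. Every lottery thus exhibits a paradox. The town can still treat all events proportionally by scaling every target by a common factor $c<1$, and we determine how large $c$ can be.

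### 1.2 Our Approach and Results

We call a rounding rule *$c$-proportional* if it selects each element with probability exactly $c$ times its target. Without monotonicity, $c=1$ is achievable for both bipartite matchings and matroids.

In Section 3, we show that a threshold monotone, $c$-proportional rule must be *local*: the distribution of a coalition's share depends only on the coalition's own targets. Conversely, every rule whose joint inclusion probabilities have a product form is threshold monotone. The existence of monotone rules thus turns on the signs of certain inclusion–exclusion sums.

Section 4 solves the problem for matchings. For $k\ge2$, let
$$c_k=\frac{(k-1)^{k-1}}{k^k}.$$

**Theorem 1 (Matchings).** *Every hypergraph whose edges have at most $k$ vertices admits a threshold monotone, $c_k$-proportional rounding rule. For every $c>c_k$, some $k$-partite $k$-uniform hypergraph admits no threshold monotone, $c$-proportional rule. In particular, the optimal factor is $1/4$ for bipartite graphs and for general graphs.*

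The rule that attains $c_k$ draws from a known distribution, due to Shearer [19], under which disjoint edges are independent. Our contribution is its optimality. Monotonicity imposes no independence, so a rule might hope to do better through long-range correlations. We show that on large symmetric instances these correlations amount to a random common scaling of the targets, which cannot help.

Section 5 solves the problem for matroids up to a constant factor.

**Theorem 2 (Matroids).** *Every matroid of rank $r\ge1$ admits a threshold monotone, $c$-proportional rounding rule with $c=\lfloor\sqrt r\rfloor/(8r)$. The graphic matroid of $K_{r+1}$ admits none with $c>4/\sqrt r$.*

The construction is the main technical step. Matroids can have circuits of every size, so they have no dependency graph to which Shearer's argument applies. We instead prove positivity through an expansion over fundamental circuits, whose total weight we control by a birthday bound. We also show that forests require a polynomial loss even if the marginals need only be *at least* $c$ times the targets.

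One point of scope should be clear from the outset. In apportionment, the targets always add up to the house size. Under packing constraints their sum may change, as it does in Table 1, and our axiom covers such changes. Our positive results therefore also hold when only vectors with equal sums are compared. The impossibility statements in Theorems 1 and 2 do use vectors with different sums. For equal sums, we show only that exact rounding fails once one alliance constraint is added (Proposition 3).

### 1.3 Related Work

The axioms we study are those of Correa et al. [6], and the strongest published positive result for them is that of Aziz et al. [2]. Both papers treat one cardinality constraint. The standard rounding schemes for bipartite graphs [11] and matroids [4] preserve marginals and give negative correlation, but these properties concern one input at a time. *Monotone* contention resolution schemes [5] are a different notion: they compare an element's survival probability across sampled sets, with the fractional solution held fixed.

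Shearer [19] determined the exact range of the Local Lemma, and Scott and Sokal [18] related it to the zeros of the independence polynomial. Within this range, Shearer's distribution is the unique process in which adjacent elements exclude each other and nonadjacent sets are independent. Outside it, no such process exists; see also [14]. Lemma 6 below and the tree recursion in Section 4.2 are versions of standard arguments from this literature. Shearer's distribution was recently used to round fractional matchings in graphs for streaming algorithms [13, 20], and [20] includes a sampler. We know of no earlier result showing that monotonicity forces Shearer's bound, and of no earlier counterpart to our construction for general matroids.

Locality is the *no-signalling* condition of physics [16]. In mechanism design, making a bidder's lottery independent of the other bidders' fractional solution is the idea behind the proxy mechanism of Dobzinski, Fu, and Kleinberg [7]. Our matroid rule starts from a fixed number of independent draws, as does Dughmi's rounding for a cardinality constraint [8]. The graphs $K_{2,N}$ in Section 5.2 are a familiar obstruction from contention resolution [10]. Our samplers use subcritical or critical branching recursions, in the spirit of Anand and Jerrum [1].

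## 2 Preliminaries

Let $E$ be a finite set of *elements*. For $x\in\mathbb R^E$ and $A\subseteq E$, write $x(A)=\sum_{e\in A}x_e$ and $x^A=\prod_{e\in A}x_e$. Let $x|_A$ be the vector that agrees with $x$ on $A$ and is zero elsewhere. We write $A+e$ and $A-e$ for adding and removing an element. The falling factorial is $(j)_s=j(j-1)\cdots(j-s+1)$, which is zero for $s>j$.

A *packing constraint* consists of a family $\mathcal I$ of feasible subsets of $E$ and a polytope $P\subseteq[0,1]^E$ of *target vectors*, both closed downwards. We consider two kinds.

- **Matchings.** $E$ is the edge set of a hypergraph on a vertex set $V$, and $\mathcal I$ consists of the sets of pairwise disjoint edges. The polytope $P$ contains all $x\ge0$ with $\sum_{e\ni v}x_e\le1$ for every vertex $v$.
- **Matroids.** $\mathcal I$ consists of the independent sets of a matroid of rank $r$. The polytope $P$ contains all $x\ge0$ with $x(A)\le\operatorname{rank}(A)$ for every $A\subseteq E$. Loops have target zero, so we assume there are none.

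A *rounding rule* assigns to every $x\in P$ a random set $S(x)\in\mathcal I$. It is *$c$-proportional* if $\mathbb P[e\in S(x)]=c\,x_e$ for all $x$ and $e$.

We will use Hausdorff's moment theorem [9, Ch. VII.3] in the following form. Let $\Lambda$ be a linear functional on real polynomials with $\Lambda(1)=1$ and $\Lambda(t^a(1-t)^b)\ge0$ for all integers $a,b\ge0$. Then $\Lambda$ is integration against a probability measure on $[0,1]$.

## 3 Monotonicity of Rounding Rules

### 3.1 Axioms and the Failure of Exact Rounding

We carry over the axiom of Correa et al. [6] by replacing quota vectors with target vectors.

**Definition (Threshold monotonicity).** Let $x,x'\in P$ and $T\subseteq E$ be such that $x'_e\ge x_e$ for $e\in T$ and $x'_e\le x_e$ for $e\notin T$. A rounding rule is *threshold monotone* if, in every such situation and for every $\vartheta\in\mathbb N$,
$$\mathbb P\big[|S(x')\cap T|\ge\vartheta\big]\ \ge\ \mathbb P\big[|S(x)\cap T|\ge\vartheta\big].$$

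Section 1.1 shows that no such rule is 1-proportional for bipartite matchings. For matroids, exact rounding fails even within the original apportionment model. There, the targets sum to the number of seats. The weaker axiom of *selection monotonicity* [6] asks only that the probability of selecting exactly the set $T$ not decrease.

**Proposition 3.** *Consider six parties, three seats, and the alliance $F=\{1,2,3\}$. No rule with exact marginals is selection monotone and always gives $F$ either $\lfloor x(F)\rfloor$ or $\lceil x(F)\rceil$ seats.*

*Proof.* Let $x=(0.4,0.4,0.4,0.6,0.6,0.6)$. Since $x(F)=1.2$, the alliance gets two seats with positive probability. By symmetry, assume that $T=\{1,2,4\}$ has positive probability. Now move $0.2$ from party 3 to party 4. This favors $T$. But $F$ must now get exactly one seat, so $T$ has probability zero. ∎

### 3.2 Threshold Monotonicity Implies Locality

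When a rival withdraws, monotonicity says that a coalition cannot lose, and proportionality says that it cannot gain on average. Together they leave no room for any change.

**Lemma 4.** *If a rule is threshold monotone and $c$-proportional, then for all $x\in P$ and $U\subseteq E$,*
$$\mathbb P[U\subseteq S(x)]=\mathbb P[U\subseteq S(x|_U)].$$

*Proof.* Apply the axiom with $T=U$ and $x'=x|_U$, and sum the resulting inequalities over $\vartheta\ge1$. The two sums are the expected sizes of $S(x')\cap U$ and $S(x)\cap U$, and both equal $c\,x(U)$. Hence every inequality is an equality. The claim is the case $\vartheta=|U|$. ∎

In the other direction, we obtain monotone rules by prescribing all joint inclusion probabilities.

**Lemma 5.** *Let $w:\mathcal I\to\mathbb R$ satisfy $w(\emptyset)=1$ and $w(\{e\})=c$ for all $e$. Suppose that, for all $x\in P$ and $I\in\mathcal I$,*
$$\mu_x(I):=\sum_{J\in\mathcal I,\ J\supseteq I}(-1)^{|J\setminus I|}\,w(J)\,x^J\ \ge\ 0.\tag{1}$$
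*Then $\mu_x$ is a probability distribution, and drawing $S(x)\sim\mu_x$ is a threshold monotone, $c$-proportional rule. Moreover, whenever $x'\ge x$ on $T$, the outcomes can be coupled so that $S(x)\cap T\subseteq S(x')\cap T$.*

*Proof.* By Möbius inversion, $\sum_{I\supseteq U}\mu_x(I)=w(U)x^U$ for every $U\in\mathcal I$. Taking $U=\emptyset$ shows that $\mu_x$ is a distribution. Taking $U=\{e\}$ shows proportionality.

Suppose that $x'\ge x$ on $T$. Draw $S(x')$, and keep each $e\in S(x')\cap T$ independently with probability $x_e/x'_e$. The kept set is feasible, and it contains a given feasible $U\subseteq T$ with probability $w(U)x^U$. These probabilities determine its distribution, which is therefore that of $S(x)\cap T$. This gives the coupling, and the coupling implies threshold monotonicity. ∎

We call the rules of Lemma 5 *product rules*.

### 3.3 Implications for Mechanism Design

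Correa et al. [6] outline how monotone rounding can lead to truthful mechanisms. Product rules extend their outline to matchings and matroids, under a weaker assumption.

Let agent $i$ have a private type $\tau_i\ge0$ and value $\tau_i\,g_i(S\cap T_i)$, where the set $T_i$ and the nondecreasing set function $g_i\ge0$ are public. Suppose that an algorithm maps the reports to a vector $x\in P$ whose coordinates in $T_i$ are nondecreasing in $i$'s report. The remaining coordinates may change arbitrarily. By the coupling in Lemma 5, $\mathbb E[g_i(S(x)\cap T_i)]$ is nondecreasing in $i$'s report. Myerson's payments [15] then make the mechanism truthful in expectation, and every linear objective keeps a fraction $c$ of its fractional value.

## 4 Monotone Rounding of Matchings

### 4.1 Shearer Rounding is Monotone

Fix a hypergraph whose edges have at most $k$ vertices, and let $x\in P$. *Shearer rounding* is the product rule with $w(J)=c_k^{|J|}$. For $W\subseteq V$, let
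$$Z(W)=\sum_M(-c_k)^{|M|}x^M,$$
where $M$ ranges over the matchings whose edges lie inside $W$. Expression (1) equals $c_k^{|I|}x^I\,Z(V\setminus V(I))$, where $V(I)$ is the set of vertices covered by $I$. The first half of Theorem 1 therefore follows from the next lemma.

**Lemma 6.** *Let $\rho=(k-1)/k$. For all $v\in W\subseteq V$, we have $Z(W)\ge\rho\,Z(W-v)>0$.*

*Proof.* We use induction on $|W|$, starting from $Z(\emptyset)=1$. Splitting the matchings according to the edge that covers $v$ gives
$$Z(W)=Z(W-v)-c_k\sum_{e:\ v\in e\subseteq W}x_e\,Z(W\setminus e).\tag{2}$$
The set $W\setminus e$ arises from $W-v$ by deleting at most $k-1$ vertices. By induction, $0<Z(W\setminus e)\le\rho^{-(k-1)}Z(W-v)$. Since $c_k=\rho^{k-1}/k$ and the targets at $v$ sum to at most 1, the subtracted term is at most $Z(W-v)/k$. ∎

Vertex capacities can be accommodated at the cost of replacing $k$ by $k+1$. Suppose that vertex $v$ may be used $b_v$ times, that $\sum_{e\ni v}x_e\le b_v$, and that $x\le1$. Split $v$ into $b_v$ slots. Replace each edge $e$ by one copy for every choice of slots, and divide $x_e$ equally among the copies. Finally, add a private vertex shared by all copies of $e$. Shearer rounding on this hypergraph projects to a product rule with factor $c_{k+1}$. For the degree-constrained subgraphs of Gandhi et al. [11], the factor is $4/27$.

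### 4.2 Impossibility Beyond Shearer's Bound

Let $H_N$ be the complete $k$-partite $k$-uniform hypergraph with $N$ vertices in each part. Suppose that, for some $c>0$, every $H_N$ admits a threshold monotone, $c$-proportional rule. To finish the proof of Theorem 1, we show that $c\le c_k$.

Fix an integer $D\ge2$. Call a finite $k$-partite $k$-uniform hypergraph $F$ *admissible* if it has no repeated edges and its maximum degree is at most $D$. Define
$$Z_F(t)=\sum_{M\text{ a matching of }F}(-t)^{|M|}.$$
The key step extracts one number $t$ at which all these polynomials are nonnegative, although the rules may correlate distant edges arbitrarily.

**Lemma 7.** *There is a $t\in[c/D,1]$ such that $Z_F(t)\ge0$ for every admissible $F$.*

*Proof.* For a matching $U$ of $H_N$, consider the probability that all of $U$ is selected when the edges of $U$ have target $1/D$ and all other edges have target zero. Let $f_{N,j}$ be the average of this probability over the matchings with $j$ edges. Pass to a subsequence of the $N$ along which $f_{N,j}$ converges to a limit $f_j$ for every $j$. Let $\Lambda$ be the linear functional with $\Lambda(t^j)=f_j$. Then $\Lambda(1)=1$ and $\Lambda(t)=c/D$.

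Take an admissible $F$ and integers $a,b\ge0$. Form $F'$ by adding $a+b$ isolated edges to $F$, and let $A$ consist of $a$ of these edges. For large $N$, embed $F'$ into $H_N$ uniformly at random, respecting the parts. Give its edges target $1/D$ and all other edges target zero. This is a valid target vector, and the outcome $S$ is almost surely a matching of $F'$. By inclusion–exclusion,
$$0\le\mathbb P[S=A]=\sum_{M\supseteq A}(-1)^{|M\setminus A|}\,\mathbb P[M\subseteq S],$$
where $M$ ranges over the matchings of $F'$.

The image of $M$ is a uniformly random matching with $|M|$ edges. By Lemma 4, averaging $\mathbb P[M\subseteq S]$ over the embedding therefore gives $f_{N,|M|}$. Letting $N$ grow, we obtain
$$\Lambda\big(t^a(1-t)^b\,Z_F(t)\big)\ge0.\tag{3}$$

When $F$ is empty, (3) is the hypothesis of Hausdorff's theorem. Hence $\Lambda$ is integration against a probability measure $\nu$ on $[0,1]$, with mean $c/D$.

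Every continuous $\varphi\ge0$ on $[0,1]$ is the uniform limit of its Bernstein polynomials, which are nonnegative combinations of the $t^a(1-t)^b$. Thus (3) implies $\int\varphi\,Z_F\,d\nu\ge0$ for all such $\varphi$. It follows that $Z_F\ge0$ on the support of $\nu$, for every admissible $F$. This support contains a point $t\ge c/D$. ∎

It remains to test this number on trees.

*Proof of Theorem 1, second half.* Let $t$ be as in Lemma 7. Let $F_0$ be a single root vertex. Build $F_{h+1}$ from a new root lying in $D-1$ edges, and make each of the other $k-1$ vertices of each of these edges the root of its own copy of $F_h$. All these hypertrees are admissible.

Let $z_h=Z_{F_h}(t)$, and let $z_h^-$ be the corresponding value after deleting the root and its edges. Attaching one more pendant edge to the root of $F_h$ keeps it admissible, so
$$z_h-t\,z_h^-\ge0.$$
We have $z_0=z_0^-=1$ and $z_{h+1}^-=z_h^{(D-1)(k-1)}$. By induction, all $z_h$ and $z_h^-$ are positive, and the ratios $\rho_h=z_h/z_h^-$ are at least $t$.

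Expanding at the root, as in (2), gives
$$\rho_{h+1}=1-(D-1)\,t\,\rho_h^{-(k-1)}.$$
The right-hand side is increasing in $\rho_h$, and $\rho_1\le\rho_0=1$. Hence the ratios decrease to a limit $\rho_\infty\in[t,1]$, which satisfies
$$(D-1)\,t=\rho_\infty^{k-1}(1-\rho_\infty)\le\max_{0\le s\le1}s^{k-1}(1-s)=c_k.$$
Since $t\ge c/D$, we get $c\le c_k\,D/(D-1)$. This holds for every $D$, so $c\le c_k$. ∎

## 5 Monotone Rounding of Matroids

### 5.1 A Monotone Rule for Every Matroid

Fix a matroid of rank $r$ and a vector $x\in P$, and set
$$m=\lfloor\sqrt r\rfloor,\qquad y=\frac{x}{8r}.$$

Imagine $m$ independent draws, each of which shows element $e$ with probability $y_e$ and is otherwise blank. By a birthday bound, the drawn elements are usually independent in the matroid. Discarding the exceptional outcomes would destroy locality, because the chance of an exception depends on all targets.

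Instead, we declare that every independent set $J$ is contained in the outcome with probability $(m)_{|J|}\,y^J$, and that no dependent set ever is. This is the product rule with
$$w(J)=\frac{(m)_{|J|}}{(8r)^{|J|}},$$
whose factor is $c=m/(8r)$. We must show that these declarations describe an actual distribution.

For an independent set $I$ and an integer $j\ge0$, define
$$Q_j(I)=\sum_J(-1)^{|J|}\,(j)_{|J|}\,y^J,$$
where $J$ ranges over the subsets of $E\setminus I$ such that $I\cup J$ is independent. Since $(m)_{a+b}=(m)_a(m-a)_b$, expression (1) equals
$$\mu_x(I)=(m)_{|I|}\,y^I\,Q_{m-|I|}(I)$$
for $|I|\le m$, and it is zero for larger $I$. The first half of Theorem 2 thus follows from the next proposition.

**Proposition 8.** *For every independent set $I$ and every $j\ge0$ with $|I|+j\le m$, the following hold.*

*(a) $Q_j(I)>0$, and $Q_j(I)\ge\frac34\,Q_{j-1}(I)$ if $j\ge1$.*

*(b) $Q_j(I+e)\le2\,Q_j(I)$ whenever $e\notin\operatorname{span}(I)$ and $|I|+1+j\le m$.*

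The sum $Q_j(I)$ has heavy cancellation, so bounding its terms one at a time is of no use. We instead compare neighboring sums through two identities.

For $e\notin\operatorname{span}(I)$, let $\mathcal C(I,e)$ be the family of inclusion-minimal sets $C\subseteq E\setminus I$ with $e\in\operatorname{span}(I\cup C)$. It includes $\{e\}$. Each member $C$ is nonempty, and $I\cup C$ is independent by minimality.

We will use the following fact twice. If $J\subseteq E\setminus I$ is such that $I\cup J$ is independent and spans $e$, then $J$ contains exactly one member of $\mathcal C(I,e)$. If $e\in J$, this member is $\{e\}$. Otherwise, it is the intersection of $J$ with the unique circuit in $I\cup J+e$.

**Lemma 9.** *Let $I$ be independent. For $j\ge1$,*
$$Q_j(I)=Q_{j-1}(I)-\sum_{f\notin\operatorname{span}(I)}y_f\,Q_{j-1}(I+f).\tag{4}$$
*For $j\ge0$ and $e\notin\operatorname{span}(I)$,*
$$Q_j(I)-Q_j(I+e)=\sum_{C\in\mathcal C(I,e),\ |C|\le j}(-1)^{|C|}\,(j)_{|C|}\,y^C\,Q_{j-|C|}(I\cup C).\tag{5}$$

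*Proof.* For (4), substitute $(j)_s=(j-1)_s+s\,(j-1)_{s-1}$ into the definition of $Q_j(I)$. Read the factor $s=|J|$ as the choice of an element $f\in J$.

For (5), the sets $J$ that occur in $Q_j(I)$ but not in $Q_j(I+e)$ are exactly those for which $I\cup J$ spans $e$. Group them by the unique $C\in\mathcal C(I,e)$ that they contain, and use $(j)_{|J|}=(j)_{|C|}\,(j-|C|)_{|J\setminus C|}$. ∎

The family $\mathcal C(I,e)$ may be exponentially large. Its total weight is nevertheless at most a constant, and this is the one place where we use $m\le\sqrt r$.

**Lemma 10.** *If $I$ is independent, $e\notin\operatorname{span}(I)$, and $|I|+j\le m$, then*
$$\sum_{C\in\mathcal C(I,e)}(j)_{|C|}\,(x/r)^C\ \le\ 2.$$

*Proof.* Consider independent draws that show element $f$ with probability $x_f/r$ and are otherwise blank. This is well defined because $x(E)\le r$. Call a list of draws *compatible* with an independent set $A$ if its nonblank entries are distinct, avoid $A$, and form an independent set together with $A$.

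Fix $C\in\mathcal C(I,e)$ of size $s\le j$. Let $\gamma_C$ be the probability that $j-s$ draws are compatible with $I\cup C$. If the independent set built so far is $A$, the next draw breaks compatibility with probability
$$\frac{x(\operatorname{span}(A))}{r}\le\frac{|A|}{r}.$$
Before the $\ell$-th draw, we have $|A|\le|I|+s+\ell-1\le m-1$. Hence
$$1-\gamma_C\le\frac{0+1+\dots+(m-1)}{r}<\frac12.\tag{6}$$

Now make $j$ draws. The probability that they are compatible with $I$ and include all of $C$ is exactly $(j)_s\,(x/r)^C\,\gamma_C$. A compatible list contains at most one member of $\mathcal C(I,e)$, so these events are disjoint for different $C$. Their probabilities sum to at most 1, and the claim follows from (6). ∎

*Proof of Proposition 8.* We use induction on $j$, for all $I$ simultaneously. The case $j=0$ holds because $Q_0\equiv1$. Let $j\ge1$.

For (a), combine (4) with both statements for $j-1$. Since $y(E)\le1/8$,
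$$Q_j(I)\ \ge\ \big(1-2\,y(E)\big)\,Q_{j-1}(I)\ \ge\ \tfrac34\,Q_{j-1}(I)\ >\ 0.$$

For (b), take $C\in\mathcal C(I,e)$ of size $s$, where $1\le s\le j$. Apply (b) for $j-s$ once for each element of $C$, and then apply (a) $s$ times. These applications are within range because $|I\cup C|+(j-s)\le m$. They give
$$0<Q_{j-s}(I\cup C)\le2^s\,Q_{j-s}(I)\le(8/3)^s\,Q_j(I).$$
Substituting into (5) and using Lemma 10, we obtain
$$\big|Q_j(I+e)-Q_j(I)\big|\ \le\ Q_j(I)\sum_{C\in\mathcal C(I,e)}3^{-|C|}\,(j)_{|C|}\,(x/r)^C\ \le\ \tfrac23\,Q_j(I).$$
This proves (b) and completes the induction. ∎

The same identities yield an exact sampler, which we give in Appendix A.2.

### 5.2 Impossibility for Spanning Forests

Under a local rule, two adjacent edges cannot tell what graph surrounds them. In a large star they must often be selected together, whereas in $K_{2,N}$ they must almost never be.

*Proof of Theorem 2, second half.* The claim is trivial for $r=1$, so let $r\ge2$. Consider a threshold monotone, $c$-proportional rule for the forests of $K_{r+1}$. For a path with two edges, consider the probability that both are selected when both have target $1/2$. By Lemma 4, it does not depend on the other targets. Let $g$ be its average over all such paths.

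First, choose two vertices uniformly at random. Give target $1/2$ to every edge joining one of them to one of the other $r-1$ vertices, and target zero to all other edges. This vector is the average of two stars, so it lies in $P$. A forest contains at most one of the $r-1$ two-edge paths between the chosen vertices. Hence
$$(r-1)\,g\le1.$$

Second, choose one vertex uniformly at random, and give target $1/2$ to its $r$ edges only. The number $Y$ of selected edges has mean $\lambda=cr/2$. By Jensen's inequality,
$$\lambda(\lambda-1)\le\mathbb E[Y(Y-1)]=r(r-1)\,g\le r.$$
Thus $\lambda\le1+\sqrt r$, which gives $c\le4/\sqrt r$. ∎

This proof relies on exact proportionality through Lemma 4. A polynomial loss remains without it, even if only pairs of edges are protected.

**Proposition 11.** *Let $D\ge2$ and $n\ge D^4$. Suppose that a rule for the forests of $K_n$ selects every edge $e$ with probability at least $c\,x_e$ and is threshold monotone for coalitions of size two. Then $c\le4/D$.*

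*Proof.* Take a star with center $w$ and $D$ leaves. Give every pair of leaves $D^2-1$ further common neighbors of degree two. This graph has at most $D^4$ vertices and is a union of two forests. Embed it uniformly at random in $K_n$, and give its edges target $1/2$ and all other edges target zero.

Fix two leaves $u,u'$. With their $D^2$ common neighbors, including $w$, they span a copy of $K_{2,D^2}$. Setting all targets outside this copy to zero cannot decrease the probability that $wu$ and $wu'$ are both selected. After this change, the common neighbors are exchangeable under the random embedding. At most one of them is joined to both $u$ and $u'$ in the outcome. The probability in question is therefore at most $1/D^2$.

It follows that the number $Y$ of selected star edges satisfies $\mathbb E[Y(Y-1)]\le1$. Hence $cD/2\le\mathbb E[Y]\le2$. ∎

## 6 Conclusion

Under a cardinality constraint, Sampford's scheme provides threshold monotonicity at no cost. Under packing constraints, the axiom forces locality, and its cost depends on how conflicts arise. For matchings, conflicts are between pairs of elements, and the optimal factor is exactly Shearer's constant. Since $c_k\ge1/(ek)$, it has the same order as the loss caused by the integrality gap alone. Matroids have no integrality gap, yet monotonicity costs a factor of order $\sqrt r$.

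Two relaxations remain open. The first is to compare only target vectors with equal sums. Lemma 4 does not apply there, and we do not know whether a constant factor then becomes achievable for all matroids. The second is to require marginals of at least $c$ times the targets. For matroids, the best worst-case factor then lies between $\Omega(r^{-1/2})$ and $O(r^{-1/4})$. For matchings, we do not know whether this freedom allows a rule to beat $1/4$.

## Appendix A: Deferred Proofs

We show that both rules can be sampled exactly in expected polynomial time, given an independence oracle in the matroid case. Neither sampler evaluates the alternating sums. Each one simulates coins whose biases are ratios of these sums.

### A.1 Sampling for Matchings

Pad the edges with private vertices so that each has exactly $k$ vertices. For $v\in e\subseteq R\subseteq V$, let
$$a(R,v,e)=k\,c_k\,x_e\,\frac{Z(R\setminus e)}{Z(R-v)},\qquad q(R,v)=\sum_{e:\ v\in e\subseteq R}a(R,v,e).$$
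By (2), $Z(R)/Z(R-v)=1-q(R,v)/k$. By Lemma 6, $q(R,v)\in[0,1]$. If $L$ is geometric with $\mathbb P[L=\ell]=\rho\,k^{-\ell}$ for $\ell\ge0$, then
$$\rho\,\frac{Z(R-v)}{Z(R)}=\mathbb E\big[q(R,v)^L\big],\qquad\mathbb E[L]=\frac1{k-1}.$$
Write $e=\{v,u_1,\dots,u_{k-1}\}$, and set $R_0=R-v$ and $R_i=R_{i-1}-u_i$. Since $k\,c_k=\rho^{k-1}$, telescoping gives
$$a(R,v,e)=x_e\prod_{i=1}^{k-1}\mathbb E\big[q(R_{i-1},u_i)^L\big].$$

The following procedure $\mathrm{Try}(R,v)$ therefore returns $e$ with probability $a(R,v,e)$.

1. Draw an edge $e\ni v$ with probability $x_e$. Fail if no edge is drawn or if $e\not\subseteq R$.
2. For each $i$, draw an independent copy $L_i$ of $L$, and call $\mathrm{Try}(R_{i-1},u_i)$ independently $L_i$ times.
3. Return $e$ if none of these calls fails, and fail otherwise.

Each call makes at most one direct recursive call in expectation, and $R$ shrinks along the recursion. The expected total number of calls is thus at most $|V|$.

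To sample the matching, insert the vertices one at a time. When $v$ is inserted, let $R$ be the set of inserted vertices that are still uncovered. With probability $1/k$, run $\mathrm{Try}(R,v)$ and add the edge it returns, if any. By (2) and induction, once the set $W$ has been inserted, the current matching equals $M$ with probability $c_k^{|M|}x^M\,Z(W\setminus V(M))$. For $W=V$, this is Shearer rounding.

### A.2 Sampling for Matroids

For $e\notin\operatorname{span}(I)$ and $|I|+1+j\le m$, let
$$\beta(j,I,e)=\frac{Q_j(I+e)}{2\,Q_j(I)},$$
which lies in $[0,1]$ by Proposition 8. Set $\beta(j,I,e)=0$ for $e\in\operatorname{span}(I)$.

**The sampler.** Start with $I=\emptyset$. In each step $t=0,\dots,m-1$, draw $f$ with probability $x_f/r$. If the draw is not blank, add $f$ to $I$ with probability $\beta(t-|I|,I,f)/4$.

We claim that after $t$ steps, the current set equals $I$ with probability $(t)_{|I|}\,y^I\,Q_{t-|I|}(I)$. Assume this for $t$. By (4), the probability of being at $I$ and staying there is
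$$(t)_{|I|}\,y^I\,Q_{t+1-|I|}(I).$$
The probability of arriving at $I$ from one of the sets $I-f$ is
$$|I|\,(t)_{|I|-1}\,y^I\,Q_{t+1-|I|}(I).$$
Their sum proves the claim for $t+1$. For $t=m$, we obtain $\mu_x$. It remains to simulate a coin of bias $\beta(j,I,e)$.

**An expansion of the bias.** By (5),
$$\beta(j,I,e)=\frac12-\frac12\sum_{C\in\mathcal C(I,e),\ |C|\le j}(-1)^{s}\,\omega_C\,\pi_C,$$
where $s=|C|$ and
$$\omega_C=3^{-s}\,(j)_s\,(x/r)^C,\qquad\pi_C=\Big(\frac38\Big)^{s}\,\frac{Q_{j-s}(I\cup C)}{Q_j(I)}.$$
We choose $C$ with probability $\omega_C$ and then flip a coin of bias $\pi_C$. If no $C$ is chosen, or if this coin shows tails, we output a fair coin. Otherwise, we output heads exactly when $s$ is odd.

**Choosing $C$.** Make $j$ draws as in Lemma 10. If they are compatible with $I$ and span $e$ together with $I$, let $C$ be the member of $\mathcal C(I,e)$ that they contain. This produces $C$ with probability $(j)_s\,(x/r)^C\,\gamma_C$. We keep $C$ if two independent coins, of biases $2\cdot3^{-s}$ and $1/(2\gamma_C)$, both show heads.

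For the second coin, we first build a coin of bias $2(1-\gamma_C)$. Starting from $I\cup C$, make $j-s$ draws, each conditioned on preserving compatibility. Let $\Gamma$ be the product of the probabilities of the events conditioned on, which the oracle lets us compute. Then $\mathbb E[\Gamma]=\gamma_C$, and $\Gamma\in[1/2,1]$ by the estimate in (6). Showing heads with probability $2(1-\Gamma)$ gives the desired bias.

Now draw $L$ with $\mathbb P[L=\ell]=2^{-\ell-1}$ for $\ell\ge0$, and flip this coin $L$ times. All flips show heads with probability $1/(2\gamma_C)$.

**The coin of bias $\pi_C$.** Adding the elements of $C$ one at a time writes $\pi_C$ as a product of $s$ factors of the form $\beta(j-s,\cdot,\cdot)$ and the $s$ factors
$$\frac{3\,Q_i(I)}{4\,Q_{i+1}(I)},\qquad j-s\le i<j.$$
By (4), such a factor equals $\mathbb E[q^{L'}]$, where
$$q=\sum_f\frac{x_f}{r}\,\beta(i,I,f),\qquad\mathbb P[L'=\ell]=\tfrac34\cdot4^{-\ell}\quad(\ell\ge0).$$
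A coin of bias $q$ needs at most one recursive call, and $\mathbb E[L']=1/3$. The coin of bias $\pi_C$ thus needs at most $4s/3$ recursive calls in expectation, all with a first argument smaller than $j$.

**Running time.** By Lemma 10 and the bound $s\,3^{-s}\le1/3$, the expected number of direct recursive calls is at most
$$\sum_C\omega_C\cdot\frac{4|C|}{3}\ \le\ \frac89.$$
Each step of the sampler therefore causes at most nine calls in expectation. Apart from its recursive calls, each call takes expected polynomial time. ∎
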